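# The $p$-Curvature of the KZB Connection in Arbitrary Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the $p$-curvature of the Knizhnik–Zamolodchikov–Bernard connection on coinvariants of restricted modules. The result holds for every simple Lie algebra in large characteristic, every genus and every non-critical level. If $\kappa$ is the shifted level, the eigenvalues are, up to a common scalar, $\kappa^{-p}-\kappa^{-1}$ times the $p$-th powers of the eigenvalues of the quantum Hitchin Hamiltonians. This extends the genus zero theorem of Etingof and Varchenko. As a consequence, the WZW connection has projectively nilpotent $p$-curvature for almost all $p$.

## 1. Introduction

The basic invariant of a flat connection $\nabla$ in characteristic $p$ is its $p$-curvature $\nabla_\theta^p-\nabla_{\theta^p}$. It is the obstruction to a full set of solutions. By Katz [11] it is nilpotent for almost all $p$ if the connection comes from geometry. It is seldom possible to compute it. For the connections of conformal field theory its spectrum is known in genus zero, but we know of no such result on curves of higher genus. This is the problem we treat here.

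We first recall the genus zero case. Let $\mathfrak g$ be a simple Lie algebra with Casimir tensor $\Omega$. On a tensor product of $\mathfrak g$-modules the Knizhnik–Zamolodchikov connection is
$$\nabla_i=\frac{\partial}{\partial z_i}-\frac1\kappa H_i,\qquad H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}.\tag{1-1}$$
The $H_i$ are the Gaudin Hamiltonians. Etingof and Varchenko [6] showed that the $p$-curvature operators $\nabla_i^p$ have the same joint spectrum as
$$(\kappa^{-1}-\kappa^{-p})\,H_i^p .\tag{1-2}$$
Their proof uses two special features of (1-1). It is linear in $1/\kappa$, and there are shift operators which identify it with the connection at a translated value of $1/\kappa$.

On a curve of arbitrary genus the tensor product is replaced by a space of coinvariants of the affine algebra. The connection, called the KZB connection, is given by the Sugawara construction [16]. The Gaudin Hamiltonians become the quadratic quantum Hitchin Hamiltonians, which are the Sugawara operators at the critical level [3]. On integrable modules the connection agrees with that of Hitchin [12], which was constructed in positive characteristic in [2]. In higher genus no shift operators are available to us. We work instead with the centre of the affine algebra.

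The set-up is described in *Section 2*. We assume that $p$ exceeds a bound depending only on $\mathfrak g$. We take coinvariants with respect to the trivial bundle, and the modules are restricted. Irregular singularities are allowed.

In *Section 3* we state and prove the main result, Theorem 3.1. It says that (1-2) holds in every genus, with multiplicities. The $p$-th power of the Sugawara operator of a vector field $\eta$ induces the same derivation of the currents as the Sugawara operator of $\eta^p$. Their difference is therefore a Casimir operator, and the $p$-curvature is a combination of these operators. Their eigenvalues, divided by $1-\kappa^{p-1}$, are coefficients of opers with nilpotent $p$-curvature. Such opers do not vary in families, so the rescaled eigenvalues cannot depend on $\kappa$.

Three propositions are used in this argument. Two of them are proved in *Section 4*. The third, on the centre, is proved in *Section 5*. In *Section 6* we apply the theorem to the WZW connection in characteristic zero.

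Several ingredients come from earlier work. The $p$-centres of the affine and Virasoro vertex algebras were studied by Arakawa and Wang [1] and by Jiao, Li and Mu [9]. Dhillon and Losev [4] discovered that at non-critical level the centre contains a Frobenius twisted algebra of opers. We need its exact relation to the Sugawara vector and to the $p$-centre, so we construct it here, following the reduction to rank one of Feigin and Frenkel [7]. The finiteness argument for nilpotent opers is that of Mochizuki [14] and of Joshi and Pauly [10].

## 2. The General Set-Up

Let $k$ be an algebraically closed field of characteristic $p$. Let $\mathfrak g$ be obtained from a Chevalley basis $\{x_a\}$ of a complex simple Lie algebra of rank $r$. We write $\mathfrak h$ for the Cartan subalgebra, $W$ for the Weyl group, $h^\vee$ for the dual Coxeter number and $\check{\mathfrak g}$ for the Langlands dual. The invariant form gives long roots square length 2, and $\{x^a\}$ is the dual basis.

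We take $p>3$ so large that the following hold. The form is non-degenerate and $p\nmid|W|$. The theorems of Chevalley and Kostant on invariants are valid for $\mathfrak g$ and $\check{\mathfrak g}$. The finitely many formulas defining the Drinfeld–Sokolov normal form and the Wakimoto realizations have no $p$ in their denominators. This bound depends only on $\mathfrak g$.

Let $X$ be a smooth projective curve of genus $g$ with distinct points $P_0,\dots,P_N$. Let $t_i\in k(X)$ be a uniformizer at $P_i$, and put $\mathcal O=\mathcal O(X\setminus\{P_0,\dots,P_N\})$. The Lie algebra $\mathfrak L=\bigoplus_i\mathfrak g((t_i))$ has the central extension $\widehat{\mathfrak L}=\mathfrak L\oplus kc$ with
$$[x\otimes F,y\otimes G]=[x,y]\otimes FG+(x,y)\sum_i\operatorname{res}_{P_i}(G\,dF)\,c .\tag{2-1}$$
By Jacobson's criterion $\widehat{\mathfrak L}$ is restricted, with $(x_a\otimes F)^{[p]}=x_a^{[p]}\otimes F^p$ and $c^{[p]}=c$. The map
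$$\iota(\xi)=\xi^p-\xi^{[p]}\tag{2-2}$$
is $p$-semilinear and takes values in the centre of the enveloping algebra. We write $x_n=x\otimes t^n$. The element $c$ acts as $\kappa-h^\vee$, and we put
$$\epsilon=\kappa^{p-1},\qquad \nu=1-\epsilon,\qquad \lambda=\iota(c)=\kappa^p-\kappa=-\kappa\nu .\tag{2-3}$$

For $1\le i\le N$ let $E_i$ be a finite dimensional restricted $\mathfrak g[[t_i]]$-module killed by $t_i^m\mathfrak g[[t_i]]$ for some $m$. The point $P_0$ serves as a framing. Put
$$\mathfrak L_+=t_0\mathfrak g[[t_0]]\oplus\bigoplus_{i\ge1}\mathfrak g[[t_i]],$$
and let it act on $E=\bigotimes E_i$, the first summand trivially. Let $\mathbb M$ be the module induced from $E$ at level $\kappa$, divided by the images of all $\iota(\xi)$ with $\xi\in\mathfrak L$. The *space of coinvariants* is
$$\mathcal H=\mathbb M/(\mathfrak g\otimes\mathcal O)\mathbb M .$$
Coinvariants without framing, and coinvariants of quotient modules, are quotients of $\mathcal H$.

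**Lemma 2.1.** *If $\kappa$ is an indeterminate, then $\mathcal H$ is a free $k[\kappa]$-module of rank $d=p^{\,g\dim\mathfrak g}\dim E$.*

*Proof.* Both $\mathfrak g\otimes\mathcal O$ and $\mathfrak L_+$ are restricted subalgebras of $\widehat{\mathfrak L}$. Their intersection is zero. Their sum has codimension $h^1(\mathcal O_X(-P_0))\dim\mathfrak g=g\dim\mathfrak g$ in $\mathfrak L$. Order a basis of $\mathfrak L$ with $\mathfrak g\otimes\mathcal O$ first, a complement next and $\mathfrak L_+$ last. Now apply the restricted PBW theorem. ∎

The *Sugawara operators* $S_n=\frac12\sum_{a,m}:(x_a)_m\,(x^a)_{n-m}:$ satisfy
$$[S_n,x_m]=-\kappa m\,x_{m+n},\qquad [S_n,S_m]=\kappa(n-m)S_{n+m}+\delta_{n,-m}(n^3-n)\cdot\text{const}.\tag{2-4}$$
We write $S_n^{(i)}$ for the operator at $P_i$. For local vector fields $\eta=(\eta_i)$ with $\eta_i=\sum_n\eta_{i,n}t_i^{n+1}\partial_{t_i}$ put
$$H_\eta=-\sum_{i,n}\eta_{i,n}S_n^{(i)},\qquad\text{so that}\qquad [H_\eta,x\otimes F]=\kappa\,x\otimes\eta(F).\tag{2-5}$$
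At $\kappa=0$ the $H_\eta$ are central. They then act on $\mathcal H$ as commuting operators, the *quantum Hitchin Hamiltonians*.

Now let the curve, the points and the $t_i$ vary over a smooth affine base $B$, and let $\kappa\in k^\times$. The coinvariants of $\mathbb M\otimes\mathcal O_B$ form a vector bundle on $B$, by the proof of Lemma 2.1. A vector field $\theta$ on $B$ lifts to a derivation $D$ of $\mathcal O$. Near the marked points it has the form $D=\theta+\eta$. The *KZB connection* and its *$p$-curvature* are
$$\nabla_D=\theta+\kappa^{-1}H_\eta,\qquad C_D=\nabla_D^p-\nabla_{D^p}.\tag{2-6}$$
By (2-5) these operators descend to the coinvariants.

*Remark.* Another lift of $\theta$ changes $\nabla_D$ by a scalar, so (2-6) is a projective connection. To see this one writes $H_\eta$ in dual bases of functions and differentials adapted to $\mathcal O$. If $\eta$ is a global vector field, every term has a factor in $\mathfrak g\otimes\mathcal O$. Moving it to the left changes the normal ordering, which costs only a scalar (compare [15, Lemma 3.1]). Theorem 3.1 is stated for a fixed lift and does not use this.

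Finally we fix notation for vertex algebras [1], [8]. Let $V$ be the full vacuum module of level $\kappa$, in which $\iota$ has not been set to zero. It has divided translation operators with $Y(T^{(n)}A,\tau)=\partial_\tau^{(n)}Y(A,\tau)$. Its centre is a commutative algebra, on which $Y$ is multiplicative. Let $A_+$ and $A_-$ be the creation and annihilation parts of $Y(A,\tau)$. From $Y(A_{(-1)}A',\tau)=A_+Y(A',\tau)+Y(A',\tau)A_-$ and the binomial formula we obtain
$$Y(A_{(-1)}^p|0\rangle,\tau)=A_+^p+A_-^p .\tag{2-7}$$

## 3. The $p$-Curvature and its Spectrum

The $p$-th power of the derivation $t^{n+1}\partial_t$ is $t^{np+1}\partial_t$ if $p\mid n$, and zero otherwise. By (2-4) the *Casimir operators*
$$Z_n=\begin{cases}S_n^p-\kappa^{p-1}S_{np},&p\mid n,\\ S_n^p,&p\nmid n\end{cases}\tag{3-1}$$
commute with all currents. Hence they commute with each other and act on $\mathcal H$. For $n\gg0$ the operator $Z_n^{(i)}$ kills $E$, so it vanishes on $\mathbb M$. Put
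$$Z_\eta=-\sum_{i,n}\eta_{i,n}^p\,Z_n^{(i)},\qquad \Psi=S_{-2}^p|0\rangle\in V .$$

**Proposition 3.1.** *Let $\kappa\ne0$.*

*(1) If $D=\theta+\eta$, then $C_D-\kappa^{-p}Z_\eta$ is multiplication by a function on $B$.*

*(2) On $\mathbb M$ we have $Y^{(i)}(\Psi,\tau)=\sum_nZ_n^{(i)}\tau^{-p(n+2)}$.*

Next we introduce opers. Let $f=\sum\check f_i$ be the principal nilpotent element of $\check{\mathfrak g}$. Let $f+\sum v_jy_j$ be a Kostant slice defined over $\mathbb F_p$, with homogeneous $y_j$. Let $I_j$ be the invariant polynomial with $I_j(f+\sum v_iy_i)=v_j$, and let $d_j$ be its degree. We scale $y_1$ so that $I_1(u)=\frac12(u,u)$ on $\check{\mathfrak h}=\mathfrak h^*$. For power series $v_i(w)$ and $\partial=d/dw$ define
$$R_j(\nu;v)=I_j\Big(\big(\nu\partial+f+\textstyle\sum_iv_iy_i\big)^p\Big).\tag{3-2}$$
This is a universal polynomial over $\mathbb F_p$ in $\nu$ and the $\partial^mv_i$ with $m<p$. The equations $R_j(1;v)=0$ say that the oper has nilpotent $p$-curvature.

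Give $\nu$ degree 1 and $\partial^mv_i$ degree $d_i$. Conjugation by the principal cocharacter shows that $R_j$ is homogeneous of degree $pd_j$. Moreover $I_j(y^{[p]})=I_j(y)^p$, as one checks on the Cartan subalgebra. Hence
$$R_j(0;v)=v_j^p.\tag{3-3}$$

**Lemma 3.1.** *Let $\mathcal R$ be a reduced commutative $k$-algebra with a $k$-linear operator $\partial$, and let $K\supset k$ be a field. Every solution $q\in(\mathcal R\otimes K)^r$ of the equations $R_j(1;q)=0$ lies in $\mathcal R^r$.*

*Proof.* Choose a finite dimensional subspace $L\subset\mathcal R$ with $q\in(L\otimes K)^r$. The equations $R_j(\nu;v)=0$ define a closed $k$-subscheme of $\mathbb A^1\times L^r$. It is a cone for positive weights. By (3-3) it meets the hyperplane $\nu=0$ only in the origin. So its dimension is at most one, and its fibre over $\nu=1$ is finite. As $k$ is algebraically closed, every $K$-point of this fibre is a $k$-point. ∎

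In the next two propositions $K\supset k$ is an algebraically closed field, $\kappa\in K$, and all scalars are extended to $K$. The first of them is the main step.

**Proposition 3.2.** *There are central elements $v_1,\dots,v_r\in V$ whose fields $v_j(\tau)=Y^{(i)}(v_j,\tau)$ on $\mathbb M$ satisfy*
$$v_1(\tau)=\nu\,Y^{(i)}(\Psi,\tau),\qquad R_j(\nu;v(\tau))=0\quad(1\le j\le r).\tag{3-4}$$
*In $R_j$ the symbol $\partial$ stands for the divided derivative $\partial_\tau^{(p)}$.*

**Proposition 3.3.** *Fix $i$. Let $U\subset X\setminus\{P_0,\dots,P_N\}$ be a non-empty affine open set on which $t_i$ is regular and $dt_i$ has no zero. For $A\in V$ and $m\in\mathbb M$, the class of $Y^{(i)}(A,\tau)m$ in $\mathcal H((\tau))$ is the expansion at $P_i$, in $\tau=t_i$, of an element of $\mathcal H\otimes_k\mathcal O(U)$.*

We postpone the proofs of the three propositions and come to the main result.

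**Theorem 3.1.** *Let $b$ be a closed point of $B$. Let $h_1(\eta),\dots,h_d(\eta)$ be the joint eigenvalues, with multiplicity, of the quantum Hitchin Hamiltonians $H_\eta$ on the coinvariants of level $\kappa=0$ at $b$. Then for every $\kappa\in k^\times$ and every lift $D=\theta+\eta$, the eigenvalues of the $p$-curvature $C_D$ at $b$ are*
$$(\kappa^{-p}-\kappa^{-1})\,h_l(\eta)^p+s,\qquad l=1,\dots,d,\tag{3-5}$$
*with a scalar $s$ independent of $l$. In particular $C_D-s$ is nilpotent if $\kappa\in\mathbb F_p^\times$.*

*Proof.* Fix the curve over $b$. Let $\kappa$ be an indeterminate and $K$ the algebraic closure of $k(\kappa)$. The modes of all central fields, at all marked points, act on $\mathcal H\otimes K$ and commute. Take a joint eigenvector and fix $i$.

Write the eigenvalue of $v_j(\tau)$ as $\nu^{d_j}q_j(\tau)$. By Proposition 3.3 we have $q_j\in\mathcal O(U)\otimes K$. By (3-4) and homogeneity, $R_j(1;q)=0$. The operator $\partial_{t_i}^{(p)}$ preserves $\mathcal O(U)$, so Lemma 3.1 gives $q_j\in\mathcal O(U)$. In particular the Laurent coefficients of $q_1$ lie in $k$.

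Since $d_1=2$, the eigenvalue of $Y^{(i)}(\Psi,\tau)$ is $\nu q_1(\tau)$. By Proposition 3.1(2) the eigenvalue of every $Z_n^{(i)}$ lies in $\nu k$. Every eigenvalue of $Z_\eta$ occurs on some joint eigenvector. With Lemma 2.1 we obtain an identity in $k[\kappa,z]$,
$$\det(z-Z_\eta)=\prod_{l=1}^d\big(z-(1-\kappa^{p-1})\zeta_l\big),\qquad \zeta_l\in k .\tag{3-6}$$

At $\kappa=0$ the $S_n^{(i)}$ commute, so $Z_\eta=H_\eta^p$. Hence $\zeta_l=h_l(\eta)^p$ after reordering. Now specialize (3-6) to $\kappa\in k^\times$ and apply Proposition 3.1(1). ∎

*Example.* Let $g=0$, $P_0=\infty$, $P_i=z_i$, and let the $E_i$ be evaluation modules. Then $\mathcal H=E$, and $S_{-1}^{(i)}$ acts as the Gaudin Hamiltonian $H_i$. The connection (2-6) is dual to one of the form (1-1), and we recover (1-2).

## 4. The Proof of Proposition 3.1 and Proposition 3.3

**Proof of Proposition 3.1.** The derivations $\theta+\eta$ of $\bigoplus_i\mathcal O_B((t_i))$ form a restricted Lie algebra. Define $\nabla_D$ and $C_D$ on $\mathbb M\otimes\mathcal O_B$ by (2-6) for all of them. By (2-4) the map $D\mapsto\nabla_D$ preserves brackets modulo $\mathcal O_B$. In Jacobson's formula, $(D+D')^p-D^p-D'^p$ is a Lie polynomial in $D$ and $D'$. Hence $D\mapsto C_D$ is additive modulo $\mathcal O_B$.

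It remains to evaluate $C_D$ on three kinds of terms. For $D=\theta$ it is zero. For a single term $D=\eta_{i,n}t_i^{n+1}\partial_{t_i}$ it equals $-\kappa^{-p}\eta_{i,n}^pZ_n^{(i)}$. For a vertical field vanishing to high order, $C_D$ commutes with the currents and kills $E$, so it is zero. This proves (1).

For (2) we use (2-7). Up to sign, the two parts
$$S_+=\sum_{n\le-2}S_n\tau^{-n-2},\qquad S_-=\sum_{n\ge-1}S_n\tau^{-n-2}$$
are the operators $H_\eta$ for the two expansions of $\eta=(t-\tau)^{-1}\partial_t$. This vector field has $\eta^p=0$. The central term of (2-4) vanishes on each of the two ranges of indices, so there the additivity above is exact. Apply it with coefficients in $K[\tau]/(\tau^m)$, for every $m$, in the case of $S_+$, and in $K[\tau^{-1}]$ in the case of $S_-$. It gives $S_\pm^p=\sum Z_n\tau^{-p(n+2)}$, summed over the respective range. ∎

**Proof of Proposition 3.3.** This is a form of the propagation of vacua [16]. We check that the argument works in characteristic $p$, by induction on the PBW degree of $A$. The case $A=|0\rangle$ is clear. Let $A=x_{-n}A'$ with $n\ge1$ and $A'$ of smaller degree.

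Let $y$ denote a point of $U$, and put $\tau=t_i(y)$. The variety $(X\setminus\{P_j\})\times U$ is affine. So it carries a function $F$, with poles only on the diagonal, whose expansion there is
$$F=(t_i-\tau)^{-n}+\sum_{l\ge0}F_l(y)(t_i-\tau)^l,\qquad F_l\in\mathcal O(U).$$
The diagonal meets neither $\{P_j\}\times U$ nor $(X\setminus\{P_j\})\times\{P_i\}$. Hence we also have expansions
$$F=\sum_lF_{j,l}(y)\,t_j^l\quad(F_{j,l}\in\mathcal O(U)),\qquad F=\sum_lG_l\,\tau^l\quad(G_l\in\mathcal O).$$
Near $(P_i,P_i)$ they are the expansions in the regions $|t_i|<|\tau|$ and $|t_i|>|\tau|$. Near $(P_j,P_i)$ with $j\ne i$ they agree.

Write $Y=Y^{(i)}$. The Borcherds identity with the kernel $F$ reads
$$Y(A,\tau)+\sum_{l\ge0}F_l\,Y(x_lA',\tau)=\sum_l\tau^l(x\otimes G_l)^{(i)}\,Y(A',\tau)-\sum_lF_{i,l}\,Y(A',\tau)\,x_l^{(i)} .$$
In $\mathcal H$ we may replace $(x\otimes G_l)^{(i)}$ by $-\sum_{j\ne i}(x\otimes G_l)^{(j)}$. Therefore
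$$[Y(A,\tau)m]=-\sum_{l\ge0}F_l\,[Y(x_lA',\tau)m]-\sum_{j,l}F_{j,l}\,[Y(A',\tau)\,x_l^{(j)}m].$$
Both sums are finite, and the induction hypothesis applies to each term. ∎

## 5. The Centre and the Proof of Proposition 3.2

Let $\mathcal N$ be the upper unipotent subgroup of the adjoint group and $\mathfrak b_-$ the lower Borel subalgebra. For a simple root $\alpha_i$ with coroot $h_i$, let $\mathfrak p_i\supset\mathfrak b_-$ be the minimal parabolic subalgebra. Let $\mathcal N_i\subset\mathcal N$ be the unipotent radical opposite to $\mathfrak p_i$. The adjoint action gives maps
$$\mathcal N\times\mathfrak b_-\longrightarrow\mathcal N_i\times\mathfrak p_i\longrightarrow\mathfrak g .\tag{5-1}$$

Let $M$ be the $\beta\gamma$-system of $\mathcal N$. Its generators $\beta_\alpha,\gamma_\alpha$ ($\alpha>0$) have conformal weights $1,0$ and torus weights $\alpha,-\alpha$. Let $\pi$ be the Heisenberg vertex algebra of $\mathfrak h$, with $[b_m(x),b_n(y)]=m\kappa(x,y)\delta_{m,-n}$. Filter $\mathcal A=M\otimes\pi$ by the number of factors $\beta$ and $b$, and filter $V$ by PBW degree.

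We use the *Wakimoto realization* of Feigin and Frenkel [7, §§6.2, 6.3, 7.1]. It is a filtered homomorphism $V\to\mathcal A$ which preserves both weights and has the following properties.

1. The image of $e_\alpha$ lies in $M$ for $\alpha>0$. The image of $x\in\mathfrak h$ lies in $b_{-1}(x)+M$.
2. The image of $S_{-2}|0\rangle$ lies in $\frac12(b_{-1},b_{-1})-b_{-2}(\rho)+M$, where $\rho$ is the half-sum of the positive roots.
3. For each $i$ the map factors through $\mathcal A_i=M_i\otimes V(\mathfrak{sl}_2)\otimes\pi(\ker\alpha_i)$. Here $M_i$ is the $\beta\gamma$-system of $\mathcal N_i$. The factor $V(\mathfrak{sl}_2)$ has shifted level $\frac12(h_i,h_i)\kappa$. It is mapped to $\mathcal A$ by its own Wakimoto realization, with Heisenberg field $b(h_i)$.
4. The associated graded maps of $V\to\mathcal A_i\to\mathcal A$ are the pull-backs of functions on arc spaces along (5-1). They are compatible with the action of $\mathcal N[[t]]$.

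These maps are given by finitely many formulas, polynomial in $\kappa$, so they can be reduced modulo $p$. The maps (5-1) are generically étale. Hence the graded maps are injective, and we regard $V\subset\mathcal A_i\subset\mathcal A$.

**Lemma 5.1.** $V=\bigcap_i\mathcal A_i$.

*Proof.* By induction on the filtration it suffices to prove this for symbols. Let $F$ be a function on the arc space of $\mathcal N\times\mathfrak b_-$ which comes from the arc space of $\mathcal N_i\times\mathfrak p_i$ for every $i$.

The variety $\mathcal N\times\mathfrak b_-$ is open in the Grothendieck–Springer variety. Its function field is Galois over $K(\mathfrak g)$ with group $W$, and $K(\mathcal N_i\times\mathfrak p_i)$ is the fixed field of the $i$-th simple reflection. Arc spaces commute with étale base change. So $F$ is $W$-invariant, and hence is a rational function on the arc space of $\mathfrak g$.

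Let $\mathfrak g'\subset\mathfrak g$ be the union of the images of the étale loci of the maps $\mathcal N_i\times\mathfrak p_i\to\mathfrak g$. Then $F$ is regular over $\mathfrak g'$. It suffices to show that the complement of $\mathfrak g'$ has codimension at least two.

Every Cartan subalgebra lies in a Borel subalgebra opposite to $\mathfrak b_+$. So $\mathfrak g'$ contains all regular semisimple elements. An irreducible component of the discriminant is defined by an invariant polynomial, and therefore contains $\ker\alpha_i\subset\mathfrak h$ for some $i$. For generic $x\in\ker\alpha_i$ the $i$-th map is étale at $(1,x)$. So $\mathfrak g'$ meets every such component. ∎

For $\alpha>0$, $m\ge0$ and $s\in K$ let $\sigma=\exp(s\,e_\alpha t^m)$. The adjoint action of $e_\alpha t^m$ on the generating fields is nilpotent of bounded order, because their torus weights are bounded above. So $\sigma$ is defined on $V$ and on $\mathcal A$ in characteristic $p$. It fixes $\pi$ pointwise. We call an element *invariant* if it has torus weight zero and is fixed by all $\sigma$.

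**Lemma 5.2.** *Every invariant element of $\mathcal A$ lies in $\pi$.*

*Proof.* Its symbol is invariant under translations by $\mathcal N[[t]]$, so it is a function on the arc space of $\mathfrak b_-$. Having torus weight zero, it is a function on the arc space of $\mathfrak h$. Subtract an element of $\pi$ with this symbol and use induction. ∎

On $V$ the operators $\iota(\xi)$ with $\xi\in\mathfrak g[[t]]$ vanish, because they are central and kill the vacuum. We collect the others in the series
$$A(w)=\sum_{n\ge0}\sum_a\iota(x_at^{-n-1})|0\rangle\;x^a\,w^n ,$$
whose coefficients are central in $V$. We regard the $I_j$ also as invariants of $\mathfrak g$, using the Chevalley isomorphism and $\mathfrak h\cong\mathfrak h^*$.

**Lemma 5.3.** *The following elements of $V$ are invariant:*
$$J_j=I_j\big(-(\lambda\partial+A)^p\big)\big|_{w=0},\qquad \Phi=\nu\Psi+\tfrac{\epsilon}{2}\,(A(0),A(0)).\tag{5-2}$$

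*Proof.* We first check that $\operatorname{Ad}\sigma$ commutes with the $p$-map. The defect is $p$-semilinear, polynomial in $s$, zero at $s=0$, and has values in $Kc$. On a vector of affine weight $\mu$, its coefficient of $s^l$ has weight $p\mu+l(\alpha+m\delta)$. So it can be non-zero only on $e_{-\alpha}t^{-m}$. This vector lies in a restricted subalgebra $\mathfrak{sl}_2$ stable under $\sigma$. That subalgebra has no centre, so the defect vanishes there too.

Now $\operatorname{Ad}\sigma(\xi)=\sigma\xi\sigma^{-1}+\operatorname{res}(\sigma^{-1}d\sigma,\xi)\,c$. Applying $\iota$ we find that $\sigma$ acts on $A$ by
$$A\longmapsto G^{-1}AG+\lambda\,G^{-1}\partial G,\qquad G=\exp(s^pe_\alpha w^m).\tag{5-3}$$
This is a gauge transformation of $\lambda\partial+A$. So $J_j$ is invariant.

By (5-3), $\frac12(A(0),A(0))$ is fixed unless $m=1$. In that case it changes by $s^p\lambda\,(e_\alpha)_{-1}^p|0\rangle$.

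By (2-4) we have $\sigma S_{-2}\sigma^{-1}=S_{-2}+y$ with $y=s\kappa m\,(e_\alpha)_{m-2}$. The modes of $e_\alpha$ commute, so Jacobson's formula gives
$$(S_{-2}+y)^p=S_{-2}^p+y^p+(\operatorname{ad}S_{-2})^{p-1}y .$$
The last term contains the factor $m(m-2)\cdots(m-2p+2)$, which is zero. Hence $\Psi$ is fixed unless $m=1$. In that case it changes by $s^p\kappa^p(e_\alpha)_{-1}^p|0\rangle$. Since $\nu\kappa^p+\epsilon\lambda=0$, the element $\Phi$ is invariant. ∎

By Lemma 5.2 these elements lie in $\pi$. To compute them we introduce the $\mathfrak h^*$-valued series
$$P(w)=\sum_{n\ge0}b_{-n-1}^p\,w^n,\qquad Q(w)=\sum_{n\ge0}b_{-(n+1)p}\,w^n,\qquad a=P-Q,\qquad u=P-\epsilon Q .$$
Here $p$-th powers are taken coordinatewise in a basis defined over $\mathbb F_p$. All coefficients of these series are central in $\mathcal A$. By Lucas' theorem,
$$\sum_nt^nT^{(n)}u(w)=u(w+t^p).\tag{5-4}$$

**Lemma 5.4.** *We have*
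$$J_j=I_j\big((\nu\partial-u)^p\big)\big|_{w=0},\qquad \Phi=\Big(\tfrac12(u,u)-\nu\,\partial u(\rho)\Big)\Big|_{w=0}.\tag{5-5}$$

*Proof.* Let $\operatorname{pr}:\mathcal A\to\pi$ be the projection which keeps the vacuum component of the factor $M$. It kills the image of every operator on $M$ that raises the conformal weight.

Consider a monomial of torus weight zero in the commuting operators $\iota(x_at^{-n-1})$. Either all its factors come from $\mathfrak h$, or one of them comes from some $e_\alpha$ with $\alpha>0$ and can be written first. By property 1, the effect of $\operatorname{pr}$ on such polynomials is therefore to replace $A$ by $a$.

*The elements $J_j$.* We have $(\lambda\partial+a)^p=a^p+\lambda^{p-1}\partial^{p-1}a$, and likewise for $\nu\partial-u$. So it suffices to show that
$$a^p+\lambda^{p-1}\partial^{p-1}a=u^p+\nu^{p-1}\partial^{p-1}u .\tag{5-6}$$
We use $\partial^{p-1}P=-Q^p$. The coefficients of $P^p$ on the two sides agree. Those of $\partial^{p-1}Q$ agree because $\lambda^{p-1}=\epsilon\nu^{p-1}$. Those of $Q^p$ agree because $1+\epsilon\nu^{p-1}=\epsilon^p+\nu^{p-1}$, which is the identity $1-\epsilon^p=\nu^p$.

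*The element $\Phi$.* By property 2, $\operatorname{pr}\Psi=(y+\kappa\Delta)^p\cdot1$. Here $y$ is multiplication by $\frac12(b_{-1},b_{-1})-b_{-2}(\rho)$, and $\Delta$ is the derivation $b_{-n}\mapsto n\,b_{-n-2}$ of the polynomial ring $\pi$. By Jacobson's formula, $\operatorname{pr}\Psi=y^p+\epsilon\,\Delta^{p-1}y$.

We have $\Delta^{p-1}b_{-2}=2^{p-1}(p-1)!\,b_{-2p}=-b_{-2p}$. Also $\Delta^lb_{-1}=(2l-1)!!\,b_{-2l-1}$, which vanishes for $l>l_0=(p-1)/2$. So only the middle term survives in the Leibniz formula, and by Wilson's theorem
$$\Delta^{p-1}(b_{-1},b_{-1})=(-1)^{l_0}\big((p-2)!!\big)^2(b_{-p},b_{-p})=-(b_{-p},b_{-p}).$$
Hence, with all series evaluated at $w=0$,
$$\Phi=\nu\Big(\tfrac12(P,P)-\tfrac\epsilon2(Q,Q)-\partial u(\rho)\Big)+\tfrac\epsilon2(P-Q,P-Q)=\tfrac12(u,u)-\nu\,\partial u(\rho).\qquad∎$$

**Proof of Proposition 3.2.** By Drinfeld and Sokolov [5], an operator $\nu\partial+f+\xi(w)$ with $\xi$ in the upper Borel subalgebra of $\check{\mathfrak g}$ is equivalent, under upper unipotent gauge transformations, to a unique operator $\nu\partial+f+\sum v_j(w)y_j$. The $v_j(w)$ are differential polynomials in $\xi$. We apply this to $\xi=-u$ and put $v_j=v_j(0)$. These elements are central in $\mathcal A$.

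*Step 1: $v_j\in V$.* Fix $i$. Write $u=u^\perp+\frac12u_i\alpha_i$ with $u_i=u(h_i)$. The gauge transformation $\exp(\frac12u_i\check e_i)$ carries $\nu\partial+f-u$ to
$$\nu\partial+f-u^\perp+\phi_i\,\check e_i,\qquad \phi_i=\tfrac14u_i^2-\tfrac\nu2\,\partial u_i .$$
So $v_j(w)$ is a differential polynomial in $u^\perp$ and $\phi_i$.

The coefficients of $u^\perp$ lie in $\pi(\ker\alpha_i)$. Multiplying $\kappa$ by $\frac12(h_i,h_i)\in\mathbb F_p^\times$ does not change $\epsilon$ or $\nu$. Hence Lemma 5.4 for $\mathfrak{sl}_2$ shows that $\phi_i(0)\in V(\mathfrak{sl}_2)$. By (5-4) the same holds for all coefficients of $\phi_i$. Thus $v_j\in\mathcal A_i$ for every $i$, and $v_j\in V$ by Lemma 5.1.

*Step 2: $v_1=\Phi$.* By homogeneity, $v_1(w)$ is $\frac12(u,u)$ plus $\nu$ times a linear form in $\partial u$. The expression for $\Phi$ in (5-5) has the same shape. For every $i$, both are a multiple of $\phi_i$ plus an expression in $u^\perp$. Their difference has no quadratic term, so it involves only $u^\perp$. As this holds for all $i$, the difference is zero.

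*Step 3: the relations.* The operator $\nu\partial+f-u$ is lower triangular. So its $p$-curvature has the same invariants as that of $\nu\partial-u$. By gauge invariance and Lemma 5.4 we obtain, in the centre of $V$,
$$R_j(\nu;v)=J_j,\qquad v_1=\nu\Psi+\tfrac\epsilon2(A(0),A(0)).\tag{5-7}$$
By (5-4) the operator $\partial$ acts here as $T^{(p)}$.

Finally, (2-7) and Lucas' theorem give
$$Y\big(\iota(x_at^{-m})|0\rangle,\tau\big)=\sum_n\binom{-n-1}{m-1}\iota(x_at^n)\,\tau^{-p(n+m)} .$$
This field is zero on $\mathbb M$. The elements $J_j$ and $(A(0),A(0))$ are polynomials without constant term in these central vectors. So applying $Y^{(i)}$ to (5-7) gives (3-4). ∎

## 6. The WZW Connection

We return to characteristic zero. Fix a positive integer $\ell$ and integrable highest weight modules $L_1,\dots,L_N$ of level $\ell$. Take a family of smooth pointed curves over a smooth base $B$, defined over a number field. By [16] the coinvariants form a vector bundle $\mathbb V$, on which (2-6) with $\kappa=\ell+h^\vee$ defines a projectively flat connection. Neither changes if we add a point $P_0$ carrying the vacuum module $L_0$. In genus zero the following theorem is contained in (1-2).

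**Theorem 6.1.** *For almost all $p$, the $p$-curvature of $\mathbb V$ is nilpotent up to scalars. In particular the flat connection on $\operatorname{End}\mathbb V$ is globally nilpotent.*

*Proof.* The assertion may be checked on a dense open subset of an étale cover of $B$. So we may choose $P_0$ and the $t_i$, and spread everything out over a ring of integers with finitely many primes inverted. We may assume that $\mathfrak g$ has a basis of conjugates $e$ of the highest root vector over this ring. In each $L_i$ take the lattice generated by the currents from a $\mathfrak g$-stable lattice in its top component.

The coinvariants of these lattices are finitely generated over $\mathcal O_B$. Indeed, finitely many elements $\xi_1,\dots,\xi_m$ of the form $e\otimes t_i^n$ span $\mathfrak L$ modulo $\mathfrak g\otimes\mathcal O+\mathfrak L_+$. By PBW, the coinvariants are spanned by the monomials $\xi_1^{a_1}\cdots\xi_m^{a_m}$ applied to the top components. Each $\xi_j$ is locally nilpotent, so only finitely many of these are non-zero. After shrinking the base, the coinvariants therefore form a locally free model of $\mathbb V$.

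On each $L_i$ we have $e(z)^{\ell+1}=0$ [13, §6.6]. The modes of $e$ commute, so for $p>\ell$ this gives $e_n^p\equiv0$ modulo $p$ for all $n$. Also $(e\otimes t^n)^{[p]}=0$ for large $p$. By semilinearity $\iota$ vanishes on the reductions of the lattices. Hence the reduction of $\mathbb V$ is a quotient of $\mathcal H$, compatibly with $\nabla$, where $E_i$ is the reduced top component of $L_i$.

For $p>\ell+h^\vee$ we have $\kappa\in\mathbb F_p^\times$. Theorem 3.1 shows that $Z_\eta$ is nilpotent at every closed point, and Proposition 3.1(1) completes the proof. ∎
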